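# A nonperturbative fixed point for the renormalized turbulent dissipation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional elimination of modes leads to a recursion for the renormalized viscosity, whose convergence has been known only numerically and only at second order in the local Reynolds number. We prove that the recursion of Johnston and McComb converges geometrically, to a fixed point independent of the kinematic viscosity, for every spatial rescaling factor $0<h<1$. For a band of modes in equipartition we then sum the viscosity increment to all orders, and show that successive truncations bound the sum from above and below. The resulting recursion has a unique, globally attracting fixed point for $0.8\le h<1$. As the bandwidth $\eta=1-h$ tends to zero, its second-order truncation has relative error $O(\eta)$ and its Kolmogorov prefactor is asymptotic to $14\,(195)^{-2/3}\eta^{-1/3}$. An exact Navier–Stokes solution shows that the earlier exact expression for the dissipation rate also requires a cross term.

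PACS numbers: 47.27.Ak, 47.27.ef, 47.27.Gs, 05.10.Cc

A simulation of turbulence which discards the smallest eddies must go on removing energy at the rate they would have removed it. The renormalization group (RG) meets this need by eliminating Fourier modes one band at a time and absorbing their effect in the viscosity. The result is useful only if the iteration forgets the kinematic viscosity from which it started. In this letter we prove that it does, both at second order and with all orders summed.

Recursive elimination of finite bands goes back to Rose [1], and was applied to the Navier–Stokes equation (NSE) in [2,3]. McComb and Watt [4] based it on a conditional average. Johnston and McComb [5], hereafter JM, used a quasi-stochastic estimate of that average to renormalize the dissipation rate. They found numerically that the Kolmogorov prefactor reached a fixed point, with $\alpha=1.62\pm0.02$ for $0.4\le h\le0.8$, and they left open the size of the fourth-order term. The scheme was developed further in [6]. More recent work either takes the viscosity to be constant across the band [7], or integrates a truncated functional RG numerically [8]. To our knowledge, convergence has not been proved for the wavenumber-dependent recursion at any order.

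Three of our tools are borrowed. The representation of a transport coefficient as a Stieltjes integral is due, for passive advection, to Avellaneda and Majda [9]. The expansion of a resolvent in Hermite polynomials follows Landim *et al.* [10] and, for the NSE, Gubinelli and Turra [11]. The metric on viscosities is Thompson's [12]. What is new is that the elimination of two successive bands is a strict contraction in this metric, and remains one at all orders.

We consider stationary, homogeneous, isotropic flow with kinematic viscosity $\nu_0$, forced at low wavenumbers. Write $\mathbf u=\mathbf u^-+\mathbf u^+$, with a sharp cutoff $k_1$ above the forced modes. Averaging the product of the NSE with $\mathbf u^-$ gives the standard balance [13]

$$
\varepsilon=2\int_0^{k_1}\!dk\,\nu_0k^2E(k)+\langle\mathbf u^-\!\cdot(\mathbf u^+\!\cdot\nabla)\mathbf u^+\rangle+\langle\mathbf u^-\!\cdot(\mathbf u^-\!\cdot\nabla)\mathbf u^+\rangle .\tag{1}
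$$

JM write the second term as a viscosity increment plus a correction, and remove the third by antisymmetry [their Eq. (15)]. However, their symmetrized vertex contains both $(\mathbf u^+\!\cdot\nabla)\mathbf u^-$ and $(\mathbf u^-\!\cdot\nabla)\mathbf u^+$, and antisymmetry removes only the first. Cross terms have been discussed in other RG schemes [1,3,14]. The following example shows that this one can carry all of the energy.

Take the force $(-2\nu_0\sin y,\,0,\,\cos x)$ and the field

$$
\mathbf u=\Big(-2\sin y,\ 0,\ \sum_{n\in\mathbb Z}\phi_n\cos(x+ny)\Big).\tag{2}
$$

This is a steady solution of the NSE if $\phi_{n+1}-\phi_{n-1}+\nu_0(1+n^2)\phi_n=\delta_{n0}$. The recurrence is solved by $\phi_{-n}=(-1)^n\phi_n$ and

$$
\phi_0=\frac1{\nu_0+2r_1},\qquad \frac{\phi_n}{\phi_{n-1}}=r_n=\frac1{\nu_0(1+n^2)+r_{n+1}}\quad(n\ge1).\tag{3}
$$

The continued fraction converges to a positive value and the solution is smooth. Random translation and rotation, of flow and force together, make it homogeneous and isotropic. For any $k_1>1$ we have $(\mathbf u^+\!\cdot\nabla)\mathbf u^+=0$, so the JM increment and correction sum to zero.

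Now let $\nu_0\to0$ at fixed $k_1$, and put $t_n=1/(\nu_0r_n)$. Then

$$
t_n=1+n^2+r_{n+1}/\nu_0,\qquad r_n/\nu_0=[\nu_0^2(1+n^2)+1/t_{n+1}]^{-1}.
$$

Hence $\liminf t_n\ge1+\liminf t_{n+2}$ for every $n$, so $t_n\to\infty$. It follows that $\nu_0r_1\to0$ and $r_1/\nu_0\to\infty$. We have $\varepsilon=2\nu_0+\phi_0/2$ and $|\phi_n|\le\max(\phi_0,\frac12)$. The share of the first term in (1) is therefore $O(\nu_0/\phi_0+\nu_0\phi_0)$, which tends to zero. The share of the cross term tends to one. So the JM expression is exact only when this term is added to their correction.

We now turn to the renormalized viscosity, which is our main subject. The RG algorithm is as follows.

1. At the cutoff $k_n=h^nk_0$, take $E(k)=\alpha\varepsilon^{2/3}k^{-5/3}$. Measure wavenumbers in units of $k_n$, and the viscosity $\nu(k)$, $0<k\le1$, in units of $\alpha^{1/2}\varepsilon^{1/3}k_n^{-4/3}$.
2. Eliminate the band $I=(h,1]$, whose modes decay at the rates $\omega_j=\nu(j)j^2$. This adds an increment $B(\kappa;\nu)$ to the viscosity at each $\kappa\le h$.
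3. Rescale, to obtain the new viscosity
$$
T\nu(k)=h^{4/3}\,[\nu(hk)+B(hk;\nu)].\tag{4}
$$
4. Repeat. As in JM, estimate the prefactor by equating $\varepsilon$ to the renormalized viscous dissipation:
$$
\alpha=\Big(2\int_0^1dk\,\nu(k)k^{1/3}\Big)^{-2/3}.\tag{5}
$$

At second order the increment is [4,5]

$$
B(\kappa;\nu)=\frac1{4\pi\kappa^2}\int d^3j\,\frac{L\,q_l\,\beta}{\omega_j+\omega_l},\tag{6}
$$

where $l=|\boldsymbol\kappa-\mathbf j|$ and $j,l\in I$. With $d=|j-l|$ and $\sigma=j+l$, the usual triad coefficient is

$$
L=\frac{(\kappa^2-d^2)(\sigma^2-\kappa^2)\,[(l^2-j^2)(l^2-\kappa^2)+\kappa^2j^2]}{8\kappa^2j^2l^2}.
$$

The increment of JM, which we call $B_{JM}$, has the Taylor-expanded spectral density and the memory factor of their Eqs. (22) and (20):

$$
q_l=1+\tfrac{11}3(1-l),\qquad \beta=\frac{j^2+l^2}{j^2+l^2-\kappa^2}.
$$

We write $B_2$ for the Markovian increment with the density held at its value at the band edge, so that $q=\beta=1$. We use the same formula to define $B_2$ for $\kappa\in I$.

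Putting $d^3j=(2\pi jl/\kappa)\,dj\,dl$ and symmetrizing in $j$ and $l$, we obtain

$$
B=\iint_{I^2}\frac{w\,dj\,dl}{\omega_j+\omega_l},\qquad w=\frac{(\kappa^2-d^2)N\Theta}{32\kappa^5},\qquad \Theta=\frac{(\sigma^2-\kappa^2)\beta}{jl},\tag{7}
$$

with $w=0$ unless $d\le\kappa\le\sigma$. Here $N=A+\kappa^2P$, where

$$
A=(l^2-j^2)(l^2q_l-j^2q_j),\qquad P=(l^2-j^2)(q_j-q_l)+j^2q_l+l^2q_j .
$$

In both cases $q\ge1$, $q$ is nonincreasing and $(s^2q_s)'\ge-5s/3$. Hence $P\ge j^2+l^2$ and $A\ge-\frac56d^2\sigma^2$. Writing $y=d/\kappa$ from now on, we have

$$
N\ge\kappa^2(j^2+l^2)\big(1-\tfrac53y^2\big).\tag{8}
$$

We use $c$ and $C$ for positive constants, which may depend on $h$. Equations (7) and (8) give

$$
|w|\le C/\kappa,\qquad\text{and}\qquad w\ge c/\kappa\ \ \text{for } y\le\tfrac12,\ \kappa\le h.\tag{9}
$$

To go beyond second order, the quasi-stochastic estimate must be given a precise meaning. We hold the retained modes fixed, and let the band obey the NSE restricted to $I$, stirred so as to maintain $q=1$. In a periodic box, with real Fourier amplitudes $\xi_a$ scaled to unit variance, the band by itself satisfies

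$$
d\xi_a=\Big(-\omega_a\xi_a+\sum_{bc}V_{abc}\xi_b\xi_c\Big)dt+\sqrt{2\omega_a}\,dW_a .
$$

The vertex obeys $V_{abc}=V_{acb}$, $V_{abb}=0$ and, by conservation of energy, $V_{abc}+V_{bca}+V_{cab}=0$. The Gaussian density $\rho_0$ is therefore stationary at any Reynolds number. Let $a_b^\dagger$ and $a_b$ raise and lower Hermite polynomials, so that $\xi_b=a_b+a_b^\dagger$ and $\partial_b=a_b$. The same identities reduce the generator to $-S+J$, with

$$
S=\sum\omega_b\,a_b^\dagger a_b,\qquad J=J_+-J_+^\dagger,\qquad J_+=\sum V_{ebc}\,a_b^\dagger a_c^\dagger a_e .
$$

Now hold one retained mode, labelled $0$, at amplitude $X$. The band exerts on it the force $g=\sum V_{0bc}\xi_b\xi_c$. In return it adds $2X\sum_cV_{b0c}\xi_c$ to the drift of $\xi_b$. This extra drift has zero divergence, and its scalar product with $\xi$ is $-Xg$. To first order in $X$, the stationary Fokker–Planck equation is thus solved by $\rho_0[1-X(S+J)^{-1}g]$. The conditional average of the force is $-X\langle g,(S+J)^{-1}g\rangle$, which is a damping and contains every order of the nonlinearity within the band.

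We take the continuum form of this damping as the definition of the all-order increment. For $n\ge2$, let $\mathcal H_n$ be the space of symmetric, square-integrable functions of $n$ wavevectors in the band, with sum $\boldsymbol\kappa$ and with a transverse vector index for each wavevector. The operator $S$ multiplies by $\sum_i\omega_{j_i}$. The vertex $V$ splits one wavevector $\mathbf p$ into two in the band:

$$
(V\varphi)_{\mu\lambda}(\mathbf j,\mathbf l)=(4\pi)^{-1/2}D_{\mu\mu'}(\mathbf j)D_{\lambda\lambda'}(\mathbf l)M^*_{\gamma\mu'\lambda'}(\mathbf p)\,\varphi_\gamma(\mathbf p),\qquad \mathbf p=\mathbf j+\mathbf l.
$$

Here $D$ is the transverse projector and $M_{\gamma\mu\lambda}(\mathbf p)=(2i)^{-1}(p_\mu D_{\gamma\lambda}+p_\lambda D_{\gamma\mu})$. On $\mathcal H_n$ we have $J_+=n\sqrt{n+1}\,\mathrm{Sym}(V\otimes1)$, and $g=\sqrt2\,Ve\in\mathcal H_2$ for a unit polarization $e$ transverse to $\boldsymbol\kappa$. The usual contraction of the vertex gives

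$$
2V^\dagger(\omega_j+\omega_l)^{-1}V=p^2B_2(p).\tag{10}
$$

Set $\hat g=S^{-1/2}g$, $K_+=S^{-1/2}J_+S^{-1/2}$ and $K=K_+-K_+^\dagger$. Then $\|\hat g\|^2=\kappa^2B_2(\kappa)$. Define the local Reynolds number $R$ by $R^2=\sup_{p\in I}B_2(p)/\nu(p)$. Symmetrization is a projection commuting with $S$, and we may drop from $S$ the rates of the wavevectors which are not split. So (10) gives, for $\varphi\in\mathcal H_n$,

$$
\|S^{-1/2}J_+\varphi\|^2\le\tfrac12n^2(n+1)R^2\langle\varphi,\omega_{j_1}\varphi\rangle=\tfrac12n(n+1)R^2\langle\varphi,S\varphi\rangle .
$$

That is,

$$
\|K_+\|^2_{\mathcal H_n}\le\tfrac12n(n+1)R^2 .\tag{11}
$$

Consequently $\|K^m\varphi\|\le(\sqrt2R)^m(n+m)!\,\|\varphi\|/n!$. Nelson's theorem [15] states that a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. Applied to $iK$, it shows that the closure of $K$ is skew-adjoint on $\bigoplus_n\mathcal H_n$.

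We may therefore put $f=(1+K)^{-1}\hat g$, with components $f_n\in\mathcal H_n$. The parity $(-1)^n$ anticommutes with $K$ and fixes $\hat g$, so $(1-K)^{-1}\hat g$ has components $(-1)^nf_n$. The all-order increment is then given by

$$
\kappa^2B_\infty(\kappa;\nu)=\langle\hat g,f\rangle=\|f\|^2=\int\frac{d\mu(t)}{1+t^2},\tag{12}
$$

where $\mu$ is the spectral measure of $iK$ in the state $\hat g$.

The perturbation series for (12) is $\sum_m(-1)^m\|K^m\hat g\|^2$. By the remainder formula for $(1+t^2)^{-1}$, its partial sums are alternately upper and lower bounds, and each error is at most the first term omitted. By (11), the fourth-order term is at most $3R^2$ times the second-order term. Jensen's inequality now gives, at every Reynolds number,

$$
\frac{B_2}{1+3R^2}\le B_\infty\le B_2 .\tag{13}
$$

We can now state the main result. Let $\mathcal X$ be the set of measurable viscosities on $(0,1]$ with $\ln\nu$ bounded. In the case of $B_{JM}$ we also require $k^5\nu(k)$ to be nondecreasing. The distance between two viscosities is $\sup_k|\ln(\nu/\nu')|$. The set $\mathcal X$ is complete, is convex in $\ln\nu$, and contains every constant kinematic viscosity.

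> *Let $B=B_{JM}$ or $B_2$ with $0<h<1$, or let $B=B_\infty$ with $4/5\le h<1$. Then $T$ has exactly one fixed point $\nu_*$ in $\mathcal X$. For every $\nu\in\mathcal X$, the distance from $T^n\nu$ to $\nu_*$ decays geometrically in $n$. In particular, the prefactor (5) converges to a value independent of the kinematic viscosity. For $B_\infty$ and $h<4/5$, the same holds provided that one orbit stays bounded away from zero.*

The proof rests on three properties of the increment. Perturb $\nu$ to $\nu e^{\tau x}$ with $|x(k)|\le1$, and let $b(\kappa)=\partial_\tau\ln B(\kappa)$ at $\tau=0$. The following hold uniformly in $\kappa\le h$, and uniformly over $\nu\in\mathcal X$ with a given bound for $\ln\nu$ on $I$.

- **(P1)** $c\le B\le C$.
- **(P2)** $|b|\le1$.
- **(P3)** For each $0<\gamma<1$ there is a $\delta>0$ such that $b(\kappa)\ge1-\delta$ implies $x\le-1+\gamma$ on more than half of $I$.

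By linearity, (P3) also holds with the signs of $b$ and $x$ reversed.

We begin with the second-order increments, and show that for $r=1,2$ and each $j\in I$,

$$
\int_I\frac{w\,dl}{(\omega_j+\omega_l)^r}\ge\frac12\int_{I,\;y\le1/2}\frac{w\,dl}{(\omega_j+\omega_l)^r}.\tag{14}
$$

For $B_2$ this is immediate, since $w\ge0$. The JM kernel changes sign, but

$$
N\ge A+d^2(j^2q_l+l^2q_j)=\tfrac13d^2[14(\sigma^2+j^2+l^2)-11\sigma^3]\ge\tfrac13d^2\sigma^2(21-11\sigma).
$$

Together with (8), this shows that $N<0$ requires $j,l>10/11$ and $y^2>3/5$, and hence $\kappa<0.12$.

Fix $j$ and $\kappa$, and treat the sides $l>j$ and $l<j$ separately. Suppose that $N<0$ at some $l$. Every $l'$ on the same side with $y\le\frac12$ lies between $j$ and $l$, and so belongs to $I$. The values of $(j^2+l^2)\Theta$ at $l$ and $l'$ differ by a factor less than $1.12$. Since $k^3\omega_k$ is nondecreasing, $\omega_{l'}\le(1.1)^3\max(\omega_j,\omega_l)$, and therefore $\omega_j+\omega_{l'}<2.34\,(\omega_j+\omega_l)$.

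By (8), it remains to compare integrals of $(1-y^2)(1-\frac53y^2)$. The integral over $[0,\frac12]$ exceeds $0.39$, and the negative part has total weight less than $0.011$. As $0.011\times1.12\times2.34^2<0.39/2$, we obtain (14).

We must also check that $B_{JM}$ preserves $\mathcal X$. For this it suffices that $\kappa^5B$ be nondecreasing. The integrand in (7) vanishes at $d=\kappa$, so we may differentiate under the integral, with

$$
\partial_{\kappa^2}[(\kappa^2-d^2)N\Theta]=\Theta\,[N+(\kappa^2-d^2)(P+N\,\partial_{\kappa^2}\ln\Theta)] .
$$

Here $0\le\partial_{\kappa^2}\ln\Theta\le(j^2+l^2-\kappa^2)^{-1}$, so the derivative is nonnegative wherever $N\ge0$. At the points $l$ and $l'$ just compared, $\kappa^2\partial_{\kappa^2}\ln\Theta<0.01$, and the derivative is at least $\Theta\kappa^2(j^2+l^2)(2-2.7y^2)$. The two weights are now greater than $0.88$ and less than $0.05$. Since $0.05\times1.12\times2.34<0.88$, the integral over $l$ is nonnegative, as required.

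Property (P1) follows from (9) and (14). Differentiating (7), we find

$$
b=-\int_Ix(j)\varrho(j)\,dj,\qquad \varrho(j)=\frac{2\omega_j}{B}\int_I\frac{w\,dl}{(\omega_j+\omega_l)^2}.
$$

By symmetry $\int\varrho\,dj=1$, and by (9) and (14) $\varrho\ge c$. This gives (P2). If $b\ge1-\delta$, then $\int(1+x)\varrho\,dj\le\delta$. The set on which $x>-1+\gamma$ then has measure at most $\delta/(c\gamma)$, which gives (P3).

Next we consider $B_\infty$, for any $h$. Property (P1) follows from (13). Let $Y$ denote multiplication by $\sum_i\omega_{j_i}x(j_i)/\sum_i\omega_{j_i}$. If $\hat g$ and $K$ are kept fixed, the perturbation replaces $1+K$ in (12) by $1+\tau Y+K$, up to a bounded operator of order $\tau^2$. Hence

$$
b=-\frac1{\|f\|^2}\sum_n(-1)^n\langle f_n,Yf_n\rangle .\tag{15}
$$

As $|Y|\le1$, this proves (P2).

For (P3), suppose that $b\ge1-\delta$. Then

$$
\sum_n\langle f_n,[1+(-1)^nY]f_n\rangle\le\delta\|f\|^2,
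$$

and every term is nonnegative. Let $\Omega=\{j\in I:x(j)\le-1+\gamma\}$. For $n=2$ or $4$, we have $1+Y\ge c\gamma$ whenever some wavenumber lies outside $\Omega$. For $n=3$, we have $1-Y\ge c\gamma$ whenever some wavenumber lies inside $\Omega$. These parts of $f_2$, $f_3$ and $f_4$ therefore have norm at most $\zeta\|f\|$, where $\zeta=C(\delta/\gamma)^{1/2}$.

Two components of $(1+K)f=\hat g$ are

$$
f_3=-K_+f_2+K_+^\dagger f_4,\qquad \hat g=f_2-K_+^\dagger f_3 .
$$

In the first equation, each operator leaves at least one wavevector unchanged. It thus maps a function supported where all wavenumbers are in $\Omega$ to one supported where at least one is. By (11), the part of $f_3$ with no wavenumber in $\Omega$ has norm at most $C\zeta\|f\|$. The complementary part was bounded above, so $\|f_3\|\le C\zeta\|f\|$.

The second equation now shows that the part of $\hat g$ with a wavenumber outside $\Omega$ has norm at most $C\zeta\|f\|\le C\zeta\kappa$. By (9), the square of that norm is at least $c\kappa^2|I\setminus\Omega|$. Hence $|I\setminus\Omega|\le C\delta/\gamma$, and (P3) follows.

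The three increments can now be treated together. Let $x_0$, with $|x_0|\le1$, be a perturbation of $\ln\nu$. Let $x_1$ and $x_2$ be the perturbations induced by one and two RG steps, and let $b_n$ correspond to $x_n$. From (4),

$$
x_{n+1}(k)=a_n\,x_n(hk)+(1-a_n)\,b_n(hk),\tag{16}
$$

where $a_n$ is the value of $\nu/(\nu+B)$ at $hk$ in step $n$. By (P2), $|x_n|\le1$, so $T$ does not increase distances. On any bounded subset of $\mathcal X$, (P1) gives $c\le a_n\le1-c$.

Suppose that $x_2(k)\ge1-\delta'$ for some $k$. Two applications of (16) give

$$
b_1(hk)\ge1-C\delta',\qquad b_0(h^2k)\ge1-C\delta'.
$$

Choose $\gamma$ small, and then $\delta'$ small. By the first inequality and (P3), there is a $k'\in I$ with $x_1(k')\le-1+\gamma$. Then (16) gives $b_0(hk')\le-1+C\gamma$, and (P3) gives $x_0\ge\frac12$ on more than half of $I$. But the second inequality and (P3) give $x_0\le-\frac12$ on more than half of $I$. This is a contradiction.

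The same argument applies to $-x_2$, so $|x_2|\le1-\delta'$. Integrating along straight lines in $\ln\nu$, we conclude that $T^2$ reduces distances by a fixed factor on each ball of $\mathcal X$.

It follows that any bounded orbit converges geometrically to a fixed point. Every other orbit stays within a bounded distance of that point, and so converges geometrically to it as well. An orbit bounded away from zero is bounded, by (4) and the estimate $B\le C/\inf_I\nu$. This proves the last assertion of the main result. For the others, we need only produce one bounded orbit.

To do this, define

$$
\Phi\nu(k)=\sum_{n\ge1}h^{4n/3}B(h^nk;\nu)=h^{4/3}[\Phi\nu(hk)+B(hk;\nu)].\tag{17}
$$

The map $\Phi$ sends $\mathcal X$ into itself, does not increase distances, and has the same fixed points as $T$. Put $H=\iint_{I^2}dj\,dl/(\omega_j+\omega_l)$ and $m=\inf_I\nu$. We claim that there are constants $C$ and $\theta>1$, independent of $\nu$, such that

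$$
\Big(\frac CH+\frac1{\theta m}\Big)^{-1}\le\Phi\nu(k)\le CH,\qquad k\in I .\tag{18}
$$

The upper bound follows from $B\le CH/\kappa$ and $\sum h^{n/3}<\infty$.

For the lower bound at second order, divide $I$ into $n_h$ intervals $I_i$ of length at most $h^2/2$. Write $(\omega_j+\omega_l)^{-1}=\int_0^\infty e^{-s\omega_j}e^{-s\omega_l}ds$. The Cauchy–Schwarz inequality gives

$$
H\le n_h\sum_i\iint_{I_i^2}\frac{dj\,dl}{\omega_j+\omega_l}.
$$

By (9) and (14), $B(hk)\ge cH$. So (18) holds with any $\theta>1$.

At all orders we take $h\ge4/5$. The kernel of $B_2$ can be written as

$$
w(\kappa)=\frac{jl}{2\kappa}\,\frac{1-\kappa^2/\sigma^2}{(1-d^2/\sigma^2)^2}\,\psi\Big(\frac d\kappa\Big),\qquad \psi(y)=(1-y^2)\Big(\frac12+y^2+\frac{d^2}{2\sigma^2}\Big).\tag{19}
$$

For $p\in I$ we have $d/p\le\frac14$ and $d/\sigma\le\frac19$, so $\psi(d/p)<0.534$. On the other hand, $\psi(d/\kappa)\ge0.5$ if $\kappa\ge\sqrt2\,\eta$, and $\psi(d/\kappa)\ge0.41$ if $\kappa\ge\frac54\eta$. Comparing the kernels at the same $j$ and $l$, we find for $k,p\in I$ that

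$$
h^{4n/3}B_2(h^nk)\ge\lambda_n\,h^{n/3}\,\frac hk\,B_2(p).\tag{20}
$$

Here $\lambda_n=0.936$ if $h^nk\ge\sqrt2\,\eta$, and $\lambda_n=0.767$ if only $h^nk\ge\frac54\eta$.

If $k\ge0.9$, the first value applies for $n\le5$, and

$$
k^{-1}\sum\lambda_nh^{n/3}\ge0.936\times4.022>3.764 .
$$

If $k<0.9$, the first value applies for $n\le4$, and at least the second applies for $n=5$. The sum is then at least $(0.936\times3.332+0.767\times0.689)/0.9>4$.

Set $G=\sup_{p\in I}B_2(p)$. In both cases $\sum_nh^{4n/3}B_2(h^nk)\ge3\theta G$, with $\theta=3.01/3$. Since $R^2\le G/m$, (13) gives

$$
\Phi\nu(k)\ge\frac{3\theta G}{1+3G/m}.\tag{21}
$$

By (19), $G\ge cH$, and this establishes (18).

For $0<t<1$, the map $\nu\mapsto(\Phi\nu)^t$ sends $\mathcal X$ into itself and contracts by the factor $t$. Let $\nu_t$ be its fixed point, and let $H$ and $m$ now refer to $\nu_t$. We have $\sup_I\nu_t\le\max(1,CH)$ and $H\ge c/\sup_I\nu_t$, so $H\ge c$. If $m<1$, then $m\ge m^{1/t}=\inf_I\Phi\nu_t$, and (18) gives $Cm/H\ge1-1/\theta$. Thus $m\ge c$ in all cases. It follows that $H\le C$ and $\sup_I\nu_t\le C$. By (P1), $\ln\nu_t$ is bounded on $(0,1]$, uniformly in $t$.

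The viscosity $\hat\nu=\Phi\nu_t$ therefore lies within $C(1-t)$ of $\nu_t$. By (4), (17) and (P2), $T\hat\nu$ lies within $C(1-t)$ of $\hat\nu$, and $T^2\hat\nu$ within twice that distance. For $t$ close to one, the contraction $T^2$ then maps the closed unit ball about $\hat\nu$ into itself. This is the bounded orbit we required, and the proof is complete.

We can now return to the question, left open by JM, of the accuracy of second order. At the all-order fixed point, (21) gives $3G/m\le1/(\theta-1)$. Then (13) becomes

$$
1-\frac1\theta\le\frac{B_\infty(\kappa;\nu_*)}{B_2(\kappa;\nu_*)}\le1 .\tag{22}
$$

For small $\eta$ we may keep in (20) every term with $h^{n+1}\ge\sqrt2\,\eta$. This allows $\theta=[0.936+o(1)]/\eta$. The sum of all higher orders is thus a fraction $O(\eta)$ of the second-order increment, uniformly in $\kappa$.

The same estimate determines the prefactor for narrow bands. As $\eta\to0$ with $\kappa$ bounded away from zero, (7) gives $w\to\chi(\kappa)/(4\kappa)$ uniformly on $I^2$. Here $\chi=1-\kappa^2/4$ for $B_2$, and $\chi=(1-\kappa^2/4)/(1-\kappa^2/2)$ for $B_{JM}$. The bound $|w|\le C/\kappa$ is uniform in $h\ge4/5$. By (22), the estimates for $B_2$ carry over to $B_\infty$. So (17) becomes a Riemann sum, and

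$$
\nu_*(k)=\frac H{4\eta k}\Big[\int_0^1ds\,s^{-2/3}\chi(sk)+o(1)\Big].
$$

The bracket is bounded, and the error is uniform away from $k=0$.

Let $I_1=\int_0^1s^{-2/3}\chi\,ds$ and $I_2=\int_0^1s^{-2/3}\chi\ln(1/s)\,ds$. On the band, $\nu_*\sim HI_1/(4\eta)$, while by definition $H\sim\eta^2/(2\nu_*)$. Hence $H^2\sim2\eta^3/I_1$. By dominated convergence, $2\int_0^1\nu_*k^{1/3}dk\sim HI_2/(2\eta)$, and (5) gives

$$
\alpha\sim\Big(\frac{2I_1}{I_2^2\,\eta}\Big)^{1/3}.\tag{23}
$$

For $B_2$ and $B_\infty$ we have $I_1=81/28$ and $I_2=1755/196$, so that $\alpha\sim14\,(195)^{-2/3}\eta^{-1/3}$.

JM remarked that the limit $\eta\to0$ does not exist. Equation (23) gives the rate of divergence, and (22) shows that the higher orders in (12) do not remove it. It arises because $j$ and $l$ are confined to the same band. Each increment is then proportional to $\eta^2$, while only of order $1/\eta$ bands contribute.

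Finally, we should be clear about the scope of these results. The second-order statement applies to the JM recursion itself, for every $h$, although we have not evaluated their number $1.62$. The all-order statement applies to the estimate (12), which is Markovian and neglects the slope of the spectrum within each band. For $h<4/5$ we have proved that it has at most one fixed point, but not that one exists. As in JM, the Kolmogorov exponent and the quasi-stochastic treatment of the band are inputs, and (5) retains only the viscous term. The example (2) shows that a determination of $\alpha$ from the NSE itself will also have to include the cross term in (1).
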